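\documentclass[twoside]{article}
\usepackage[letterpaper, left=3.5cm, right=3.5cm, top=3.5cm, bottom=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{titlesec}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\titleformat{\section}{\normalfont\scshape\centering}{\thesection.}{0.5em}{}
\titleformat*{\subsection}{\itshape}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\td}{\mathtt{d}}
\newcommand{\Sig}{\Sigma_I^{\varepsilon}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A Short Proof of the Thin Insulation Limit\\ on Lipschitz Domains}
\author{Claude}
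\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a heat conductor $\Omega\subseteq\R^d$, a part $\Gamma_I$ of whose boundary is covered by a layer of conductivity $\eps$ and of thickness $\eps\td$, measured along a Lipschitz continuous transversal vector field. Antil, Kaltenbach, and Kirk showed that, if $\Gamma_I$ is piece-wise flat, the energies $\Gamma(L^2(\R^d))$-converge (as $\eps\to0^+$) to an energy of Robin type. We give a short, self-contained proof of their theorem. The $\liminf$-estimate is obtained by completing a square against a fixed smooth vector field and integrating by parts once. The normal enters the choice of this field only after the passage to the limit, through an approximation in $L^2(\Gamma_I)$. As a consequence, flatness plays no role, and the theorem holds for every bounded Lipschitz domain.
\end{abstract}

{\small\emph{Keywords:} optimal insulation; Lipschitz domain; thin layer; duality; $\Gamma$-convergence}

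{\small\emph{AMS MSC (2020):} 35B40; 35J25; 49J45; 80A19}

\section{Introduction}

The subject of this paper is the limit process behind the \emph{`thin insulation'} model of Buttazzo (\textit{cf}.~\cite{Buttazzo1988}). A \textit{conducting body} $\Omega\subseteq\R^d$, $d\in\mathbb{N}$, heated by a \textit{source} $f\in L^2(\Omega)$, is wrapped in an \textit{insulating layer} $\Sigma_\eps$ of conductivity $\eps$ and thickness $\eps\td$, where $\td\colon\partial\Omega\to(0,+\infty)$ is Lipschitz continuous. The temperature minimizes
\begin{align}\label{intro:Eeps}
v\mapsto\tfrac12\|\nabla v\|_\Omega^2+\tfrac\eps2\|\nabla v\|_{\Sigma_\eps}^2-(f,v)_\Omega
\end{align}
among the functions that vanish on the outer face of the layer. If $\partial\Omega\in C^{1,1}$ and the thickness is measured along the outward unit normal $n$, a theorem of Acerbi and Buttazzo (\textit{cf}.~\cite[Thm.~II.2]{AB86}) identifies the $\Gamma(L^2(\R^d))$-limit of \eqref{intro:Eeps} as
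\begin{align}\label{intro:E}
v\mapsto\tfrac12\|\nabla v\|_\Omega^2+\tfrac12\|\td^{-\frac12}v\|_{\partial\Omega}^2-(f,v)_\Omega\,.
\end{align}
Further asymptotic results of this kind can be found in \cite{BCF80,BDM89,DO26}, and a survey in \cite{CNT26}.

At edges and corners, the normal segments overlap or leave gaps. Antil, Kaltenbach, and Kirk (\textit{cf}.~\cite{AKK}) therefore measure the thickness along a Lipschitz continuous unit vector field $k$ with $k\cdot n\ge\kappa>0$, and they allow the layer to cover only a part $\Gamma_I\subseteq\partial\Omega$. Their main result (\textit{cf}.~\cite[Thm.~5.1]{AKK}) states that, if $\Gamma_I$ is piece-wise flat, $\Gamma$-convergence persists, with the boundary term in \eqref{intro:E} replaced by
\begin{align*}
\tfrac12\|h^{-\frac12}v\|_{\Gamma_I}^2\,,\qquad\text{where }h\coloneqq(k\cdot n)\td\,.
\end{align*}
Flatness is also assumed in their later work on convective heat transfer (\textit{cf}.~\cite{AKKconv} and the overview in \cite[Sec.~1.2]{AKKfem}), and we know of no other proof of their theorem.

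The difficulty lies in the $\liminf$-estimate. For $k=n$, it follows from a one-dimensional estimate on each normal segment (\textit{cf}., \textit{e.g.}, the proof of \cite[Thm.~2.2]{DO26}). On segments in the direction of $k$, the same estimate loses a factor $(k\cdot n)^2$. In \cite{AKK}, the sharp constant is recovered by erecting a second layer, made of normal segments, over each flat piece and comparing it with the given one.

Our aim is to show that no segments need to be chosen. If $v_\eps$ vanishes on the outer face of the layer, then, for a smooth vector field $\xi$ supported away from $\partial\Omega\setminus\Gamma_I$ and from the lateral boundary of the layer, Young's inequality and an integration by parts give
\begin{align}\label{intro:key}
\tfrac\eps2\|\nabla v_\eps\|_{\Sigma_\eps}^2\ge(v_\eps,\xi\cdot n)_{\Gamma_I}+(v_\eps,\Div\xi)_{\Sigma_\eps}-\tfrac1{2\eps}\|\xi\|_{\Sigma_\eps}^2\,.
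\end{align}
If $v_\eps\to v$ with bounded energy, the right-hand side tends to $(v,\xi\cdot n)_{\Gamma_I}-\frac12\|h^{\frac12}\xi\|_{\Gamma_I}^2$. This expression contains no derivative of $\xi$. We may thus let $\xi\to vn/h$ in $(L^2(\Gamma_I))^d$, however rough $n$ is, and obtain the sharp bound. The argument replaces the whole construction over the flat pieces, and it applies to every bounded Lipschitz domain. In particular, it covers the piece-wise $C^{1,1}$ case anticipated in \cite[Rem.~5.5(i)]{AKK}.

Bounding a convex energy from below by means of test fields is a classical device. It is the usual way to prove lower semi-continuity for functionals of measures (\textit{cf}.~\cite[Sec.~2.6]{AFP}, and \cite{BBS97} for thin structures), and we borrow it from there. For the reduced insulation problem, duality is used for numerical purposes in \cite{AKKdual}. Our recovery sequence is the one of \cite{AB86,AKK}; only its verification is shorter. What we contribute is the use of \eqref{intro:key} in the present problem.

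\textit{Outline.} Sec.~\ref{sec:prelim} fixes the assumptions and provides coordinates near the boundary. Sec.~\ref{sec:model} defines the layer and the energies. Sec.~\ref{sec:tool} contains the one limit formula that we need, and Sec.~\ref{sec:gamma} the statement and the proof of the theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Assumptions on the body and its boundary}

Throughout, $\Omega\subseteq\R^d$, $d\in\mathbb{N}$, is a bounded Lipschitz domain with outward unit normal $n$. The insulated part $\Gamma_I\neq\emptyset$, the Dirichlet part $\Gamma_D$, and the Neumann part $\Gamma_N$ are disjoint, relatively open subsets of $\partial\Omega$ whose closures cover $\partial\Omega$. Nothing else is assumed about them.

\subsection{Notation}

We write $(\cdot,\cdot)_\omega$ and $\|\cdot\|_\omega$ for the inner product and the norm of $L^2(\omega)$ or $(L^2(\omega))^d$. On subsets of $\partial\Omega$, we use the surface measure $\mathrm{d}s$, and Sobolev functions stand for their traces. The letter $c$ and the symbol $O(\cdot)$ refer to constants that depend on the data only.

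Besides invariance of domain, the proofs use only textbook facts on Lipschitz maps and Sobolev functions (\textit{cf}., \textit{e.g.}, \cite{AFP,EG}), chiefly Rademacher's theorem, the area formula, and the trace, extension, and divergence theorems for $H^1(\Omega)$.

\subsection{Transversal vector fields}

We fix a vector field $k\in(C^{0,1}(\partial\Omega))^d$ and a constant $\kappa\in(0,1]$ with
\begin{align*}
|k|=1\quad\text{and}\quad k\cdot n\ge\kappa\quad\text{ a.e.\ on }\partial\Omega\,.
\end{align*}
Every bounded Lipschitz domain has such a field (\textit{cf}.~\cite[Cor.~2.13]{HMT07}). The following known fact makes the layer well-defined. In \cite{AKK}, it is taken from \cite{HMT07}; we include a proof for completeness.

\begin{lemma}[collar]\label{lem:collar}
There exists $t_0>0$ such that $\Psi(s,t)\coloneqq s+tk(s)$ is a bi-Lipschitz map of $\partial\Omega\times(-t_0,t_0)$ onto an open subset of $\R^d$, and $\Psi(s,t)\in\Omega$ if and only if $t<0$.
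\end{lemma}

\begin{proof}
In a ball $B$ about $s_0\in\partial\Omega$ and in suitable Cartesian coordinates, $\Omega=\{G<0\}$ and $\partial\Omega=\{G=0\}$, where $G(x)=x_d-\gamma(x')$ with $\gamma$ Lipschitz continuous. For a.e.\ $x$ near $s_0$, the vector $\nabla G(x)$ equals $n(x',\gamma(x'))$ times a factor $\ge1$. Since $k$ is continuous, we may shrink $B$ so that $k(s)\cdot\nabla G\ge\kappa/2$ a.e.\ in $B$ for every $s\in B\cap\partial\Omega$. By mollification, $G$ then grows at a rate $\ge\kappa/2$ on every segment in $B$ with direction $k(s)$. Moreover, $|G|\le\Lip(G)\dist(\cdot,\partial\Omega)$ near $s_0$. As $\partial\Omega$ is compact, there are $r,c_0>0$ such that, for all $s\in\partial\Omega$ and $|t|<r$,
\begin{align}\label{eq:cone}
|t|\le c_0\dist(s+tk(s),\partial\Omega)\,,\qquad s+tk(s)\in\Omega\iff t<0\,.
\end{align}
Let $s,s'\in\partial\Omega$, $|t|,|t'|<t_0\le r/2$, and $e\coloneqq|s+(t-t')k(s)-s'|$. By \eqref{eq:cone}, $|t-t'|\le c_0e$ and, hence, $|s-s'|\le(1+c_0)e$. On the other hand,
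\begin{align*}
e\le|\Psi(s,t)-\Psi(s',t')|+t_0\Lip(k)|s-s'|\,.
\end{align*}
If $t_0\Lip(k)(1+c_0)\le\frac12$, it follows that $e\le2|\Psi(s,t)-\Psi(s',t')|$. Thus, the Lipschitz map $\Psi$ has a Lipschitz inverse. Its image is open by invariance of domain.
\end{proof}

\section{The insulating layer and the reduced model}\label{sec:model}

Let $\td\in C^{0,1}(\Gamma_I)$ satisfy $\td\ge\td_{\min}>0$, and let $0<\eps_0\le t_0/\sup\td$. For $\eps\in(0,\eps_0)$, the \textit{layer}, its \textit{outer face}, and the \textit{insulated body} are, as in \cite{AKK},
\begin{align*}
\Sig&\coloneqq\{s+tk(s)\mid s\in\Gamma_I\,,\;0\le t<\eps\td(s)\}\,,\\
\Gamma_I^\eps&\coloneqq\{s+\eps\td(s)k(s)\mid s\in\Gamma_I\}\,,\\
\Omega_I^\eps&\coloneqq\Omega\cup\Sig\,.
\end{align*}
It is convenient to absorb $\td$ into the vector field. We set
\begin{align*}
X\coloneqq\td k\,,\qquad h\coloneqq X\cdot n=(k\cdot n)\td\ge\kappa\td_{\min}\,,\qquad\Phi(s,t)\coloneqq s+tX(s)=\Psi(s,t\td(s))\,.
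\end{align*}
By Lemma~\ref{lem:collar}, $\Phi$ is a bi-Lipschitz map of $\Gamma_I\times(-\eps_0,\eps_0)$ onto a bounded open set $U\subseteq\R^d$. Hence,
\begin{align}\label{eq:rho}
\rho(\Phi(s,t))\coloneqq t
\end{align}
defines a Lipschitz function $\rho\colon U\to\R$, which describes all layers at once:
\begin{align*}
U\cap\Omega=\{\rho<0\}\,,\quad U\cap\partial\Omega=\Gamma_I=\{\rho=0\}\,,\quad\Sig=\{0\le\rho<\eps\}\,,\quad\Gamma_I^\eps=\{\rho=\eps\}\,.
\end{align*}
In particular, $\Omega_I^\eps=\Omega\cup\{\rho<\eps\}$ is open, and the volume $|\Sig|$ tends to $0$ as $\eps\to0^+$.

Near each point of $\Gamma_I^\eps$, the map $\Phi$ and a graph chart of $\Gamma_I$ give bi-Lipschitz coordinates in which $\Omega_I^\eps$ is a half-space. Such coordinates preserve $H^1$. Therefore, each $v\in H^1(\Omega_I^\eps)$ has a trace on $\Gamma_I^\eps$ and, as for a half-space,
\begin{align}\label{eq:zero}
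v=0\text{ a.e.\ on }\Gamma_I^\eps\quad\iff\quad\text{the extension of }v|_{\{\rho<\eps\}}\text{ by zero belongs to }H^1(U)\,.
\end{align}

Given $f\in L^2(\Omega)$, $g\in(H^{\frac12}(\Gamma_N))^*$, and $u_D\in H^{\frac12}(\Gamma_D)$, we collect the terms that do not involve the layer in the functional $F\colon H^1(\Omega)\to\R\cup\{+\infty\}$, where
\begin{align*}
F(v)\coloneqq\begin{cases}\frac12\|\nabla v\|_\Omega^2-(f,v)_\Omega-\langle g,v\rangle_{H^{\frac12}(\Gamma_N)}&\text{ if }v=u_D\text{ a.e.\ on }\Gamma_D\,,\\+\infty&\text{ else}\,.\end{cases}
\end{align*}
It is convex and, by the trace theorem, lower semi-continuous, hence weakly lower semi-continuous. The trace theorem also gives
\begin{align}\label{eq:F}
F(v)\ge\tfrac12\|\nabla v\|_\Omega^2-c\,\{\|\nabla v\|_\Omega+\|v\|_\Omega\}\,.
\end{align}
In this notation, the functionals $\overline{E}{}^{\td}_\eps,\overline{E}{}^{\td}\colon L^2(\R^d)\to\R\cup\{+\infty\}$ of \cite[Sec.~5]{AKK} read
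\begin{align*}
\overline{E}{}^{\td}_\eps(v)&\coloneqq\begin{cases}F(v)+\frac\eps2\|\nabla v\|_{\Sig}^2&\text{ if }v|_{\Omega_I^\eps}\in H^1(\Omega_I^\eps)\text{ and }v=0\text{ a.e.\ on }\Gamma_I^\eps\,,\\+\infty&\text{ else}\,,\end{cases}\\
\overline{E}{}^{\td}(v)&\coloneqq\begin{cases}F(v)+\frac12\|h^{-\frac12}v\|_{\Gamma_I}^2&\text{ if }v|_\Omega\in H^1(\Omega)\,,\\+\infty&\text{ else}\,.\end{cases}
\end{align*}

\section{An auxiliary tool}\label{sec:tool}

The next lemma computes the limits of two integrals over the layer. It takes the place of \cite[Lems.~4.1, 4.2, 4.5]{AKK}, and its proof is a condensed form of the computations made there (see also \cite[Lem.~III.1]{AB86}).

\begin{lemma}\label{lem:limit}
For every $w\in H^1(\R^d)$, as $\eps\to0^+$,
\begin{subequations}
\begin{align}
\tfrac1\eps\|w\|_{\Sig}^2&\to\|h^{\frac12}w\|_{\Gamma_I}^2\,,\label{eq:limit.a}\\
\tfrac1\eps\|w\nabla\rho\|_{\Sig}^2&\to\|h^{-\frac12}w\|_{\Gamma_I}^2\,.\label{eq:limit.b}
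\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
\textit{Step 1: Derivatives of $\Phi$ and $\rho$.} By Rademacher's theorem, and since $\Phi^{-1}$ preserves null sets, for a.e.\ $(s,t)\in\Gamma_I\times(0,\eps_0)$, the field $X$ is tangentially differentiable at $s$ and $\rho$ is differentiable at $\Phi(s,t)$. Let $\tau_1,\ldots,\tau_{d-1}$ be an orthonormal basis of the tangent space $n(s)^\perp$. Then,
\begin{align*}
\partial_{\tau_i}\Phi=\tau_i+t\,\partial_{\tau_i}X=\tau_i+O(t)\,,\qquad\partial_t\Phi=X\,,
\end{align*}
so that the Jacobian of $\Phi$ is
\begin{align}\label{eq:J}
J(s,t)=|\det(\tau_1,\ldots,\tau_{d-1},X(s))|+O(t)=h(s)+O(t)\,.
\end{align}
Let $p\coloneqq\nabla\rho(\Phi(s,t))$, so that $|p|\le\Lip(\rho)$. Differentiating \eqref{eq:rho}, we get $p\cdot\tau_i=O(t)$ and $p\cdot X=1$. The first relation means $p=(p\cdot n)n+O(t)$, and the second then gives $(p\cdot n)h=1+O(t)$. Hence,
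\begin{align}\label{eq:gradrho}
\nabla\rho(\Phi(s,t))=\tfrac{n(s)}{h(s)}+O(t)\,.
\end{align}

\textit{Step 2: Rescaling.} Let $Q\coloneqq\Gamma_I\times(0,1)$ and $\Phi_\eps(s,t)\coloneqq\Phi(s,\eps t)$. By the area formula and \eqref{eq:J}, every square integrable function or vector field $z$ on $\Sig$ satisfies
\begin{align}\label{eq:area}
\tfrac1\eps\|z\|_{\Sig}^2=\int_Q|z\circ\Phi_\eps|^2\,\{h+O(\eps)\}\,\mathrm{d}s\,\mathrm{d}t\,.
\end{align}
Let $\eps$ be so small that the weight in braces is at least $\kappa\td_{\min}/2$, and regard $w|_{\Gamma_I}$ as a function on $Q$ that does not depend on $t$. If $w\in C_c^\infty(\R^d)$, integration in $t$, the Cauchy--Schwarz inequality, and \eqref{eq:area} yield
\begin{align*}
\|w\circ\Phi_\eps-w|_{\Gamma_I}\|_Q^2\le\|\partial_t(w\circ\Phi_\eps)\|_Q^2\le c\,\eps^2\|(\nabla w)\circ\Phi_\eps\|_Q^2\le c\,\eps\|\nabla w\|_{\R^d}^2\,.
\end{align*}
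For fixed $\eps$, the first and the last term are continuous in $w\in H^1(\R^d)$, by \eqref{eq:area} and the trace theorem. By density, the inequality between them holds for all $w\in H^1(\R^d)$, so that $w\circ\Phi_\eps\to w|_{\Gamma_I}$ in $L^2(Q)$. By \eqref{eq:gradrho}, also $(w\nabla\rho)\circ\Phi_\eps\to w|_{\Gamma_I}\,n/h$ in $(L^2(Q))^d$. Both claims now follow from \eqref{eq:area}, with $z=w$ and $z=w\nabla\rho$.
\end{proof}

\section{\texorpdfstring{$\Gamma$}{Gamma}-convergence result}\label{sec:gamma}

The following statement is \cite[Thm.~5.1]{AKK} without the hypothesis that $\Gamma_I$ is piece-wise flat.

\begin{theorem}\label{thm:main}
Let $\Omega$, $\Gamma_I$, and $k$ be as in Sec.~\ref{sec:prelim}, and let $\td\in C^{0,1}(\Gamma_I)$ satisfy $\td\ge\td_{\min}>0$. Then,
\begin{align*}
\Gamma(L^2(\R^d))\text{-}\lim_{\eps\to0^+}\overline{E}{}^{\td}_\eps=\overline{E}{}^{\td}\,.
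\end{align*}
\end{theorem}

By the definition of $\Gamma$-convergence, the theorem consists of the two lemmas below. We begin with the lower bound.

\begin{lemma}[$\liminf$-estimate]\label{lem:liminf}
If $v_\eps\to v$ in $L^2(\R^d)$ $(\eps\to0^+)$, then
\begin{align*}
\liminf_{\eps\to0^+}\overline{E}{}^{\td}_\eps(v_\eps)\ge\overline{E}{}^{\td}(v)\,.
\end{align*}
\end{lemma}

\begin{proof}
We may assume that the left-hand side is less than $+\infty$. We pass to a sequence $\eps\to0^+$ along which it is a limit and the energies are bounded above. By \eqref{eq:F} and the convergence in $L^2(\R^d)$, the sequence $(v_\eps)$ is bounded in $H^1(\Omega)$. Hence, $v|_\Omega\in H^1(\Omega)$, $v_\eps\rightharpoonup v$ in $H^1(\Omega)$, and
\begin{align}\label{eq:inf.1}
\liminf_{\eps\to0^+}F(v_\eps)\ge F(v)\,.
\end{align}

Fix $\xi\in(C_c^\infty(U))^d$. By \eqref{eq:zero}, the vector field that equals $v_\eps\xi$ in $\{\rho<\eps\}$ and zero elsewhere belongs to $(H^1(U))^d$. It has compact support in $U$, so its divergence has integral zero. With the divergence theorem in $\Omega$, this gives
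\begin{align*}
0=\int_\Omega\Div(v_\eps\xi)\,\mathrm{d}x+\int_{\Sig}\Div(v_\eps\xi)\,\mathrm{d}x=(v_\eps,\xi\cdot n)_{\Gamma_I}+(\nabla v_\eps,\xi)_{\Sig}+(v_\eps,\Div\xi)_{\Sig}\,.
\end{align*}
Expanding $\frac1{2\eps}\|\eps\nabla v_\eps+\xi\|_{\Sig}^2\ge0$ and inserting this identity, we obtain
\begin{align}\label{eq:inf.2}
\tfrac\eps2\|\nabla v_\eps\|_{\Sig}^2\ge(v_\eps,\xi\cdot n)_{\Gamma_I}+(v_\eps,\Div\xi)_{\Sig}-\tfrac1{2\eps}\|\xi\|_{\Sig}^2\,.
\end{align}
On the right-hand side, the first term tends to $(v,\xi\cdot n)_{\Gamma_I}$, as $v_\eps\rightharpoonup v$ in $H^1(\Omega)$. The second tends to zero, as it is bounded in modulus by $\sup|\Div\xi|\,|\Sig|^{\frac12}\|v_\eps\|_{\R^d}$. To the third, we apply \eqref{eq:limit.a} component-wise. Thus,
\begin{align}\label{eq:inf.3}
\liminf_{\eps\to0^+}\tfrac\eps2\|\nabla v_\eps\|_{\Sig}^2\ge(v,\xi\cdot n)_{\Gamma_I}-\tfrac12\|h^{\frac12}\xi\|_{\Gamma_I}^2\,.
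\end{align}
The surface measure on $\Gamma_I$ is a finite Borel measure on the open set $U$, so the restrictions of functions in $C_c^\infty(U)$ are dense in $L^2(\Gamma_I)$. Letting $\xi\to vn/h$ in $(L^2(\Gamma_I))^d$, we may replace the right-hand side of \eqref{eq:inf.3} by $\frac12\|h^{-\frac12}v\|_{\Gamma_I}^2$. Adding \eqref{eq:inf.1} completes the proof.
\end{proof}

For the upper bound, we cut off linearly in $\rho$.

\begin{lemma}[$\limsup$-estimate]\label{lem:limsup}
For every $v\in L^2(\R^d)$, there are $v_\eps\in L^2(\R^d)$, $\eps\in(0,\eps_0)$, with $v_\eps\to v$ in $L^2(\R^d)$ $(\eps\to0^+)$ and
\begin{align*}
\limsup_{\eps\to0^+}\overline{E}{}^{\td}_\eps(v_\eps)\le\overline{E}{}^{\td}(v)\,.
\end{align*}
\end{lemma}

\begin{proof}
If $\overline{E}{}^{\td}(v)=+\infty$, take $v_\eps\coloneqq v$. Otherwise, let $w\in H^1(\R^d)$ be an extension of $v|_\Omega$, and set
\begin{align*}
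v_\eps\coloneqq(1-\tfrac\rho\eps)w\quad\text{ in }\Sig\,,\qquad v_\eps\coloneqq v\quad\text{ in }\R^d\setminus\Sig\,.
\end{align*}
Then, $\|v_\eps-v\|_{\R^d}\le\|w\|_{\Sig}+\|v\|_{\Sig}\to0$. In $\{\rho<\eps\}$, the function $v_\eps$ coincides with $\min\{1,(1-\rho/\eps)^+\}\,w$, which belongs to $H^1(U)$ and vanishes in $\{\rho\ge\eps\}$. In $\Omega$, it coincides with $v$. These two open sets cover $\Omega_I^\eps$, so that $v_\eps|_{\Omega_I^\eps}\in H^1(\Omega_I^\eps)$. Moreover, $v_\eps=0$ a.e.\ on $\Gamma_I^\eps$ by \eqref{eq:zero}, and $F(v_\eps)=F(v)$. Finally, the product rule and \eqref{eq:limit.b} give
\begin{align*}
\eps^{\frac12}\|\nabla v_\eps\|_{\Sig}\le\eps^{-\frac12}\|w\nabla\rho\|_{\Sig}+\eps^{\frac12}\|\nabla w\|_{\R^d}\to\|h^{-\frac12}v\|_{\Gamma_I}\quad(\eps\to0^+)\,.
\end{align*}
This proves the lemma and, with it, Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}[comparison with the original proof]\leavevmode
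\begin{itemize}[noitemsep,topsep=2pt]
\item[(i)] The proof of the $\liminf$-estimate in \cite[Lem.~5.3]{AKK} splits $\Gamma_I$ into flat pieces, projects the outer face onto each of them, controls the projections by Brouwer's theorem, and applies a point-wise Poincar\'e inequality in auxiliary normal layers. Inequality \eqref{eq:inf.2} replaces all of these steps. As its right-hand side is affine in $v_\eps$, compactness of the trace operator is not needed either.
\item[(ii)] We do not use Friedrichs' inequality or the equi-coercivity result \cite[Lem.~4.4]{AKK}, since the sequences in Lemma~\ref{lem:liminf} are bounded in $L^2(\R^d)$ by assumption. Equi-coercivity remains relevant for the convergence of minimizers, which is not part of the theorem.
\end{itemize}
\end{remark}

\end{document}
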